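\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\mb}{\mathbf}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indist}{\stackrel{d}{\to}}
\newcommand{\inprob}{\stackrel{p}{\to}}
\newcommand{\ci}{\perp\!\!\!\perp}
\newcommand{\OLS}{\text{OLS}}
\newcommand{\DEF}{\text{DEF}}
\newcommand{\WDEF}{\text{W-DEF}}

\title{A short proof of the double-estimation-friendly property\\ for high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test can survive a wrong model for elementary reasons. Regress each of $X$ and $Y$ on covariates $Z$ with the square-root Lasso, and correlate the residuals. Shah and B\"uhlmann proved that if $X$ and $Y$ are independent given $Z$, the scaled correlation is asymptotically standard normal as soon as \emph{one} of the two regressions follows a sparse linear model.

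We prove this theorem in under a page, with its original assumptions and without quoting a central limit theorem. The argument consists of one perturbation of the Lasso objective and one telescoping sum. It needs no conditional distributions or subsequences, and it also allows the errors to be martingale differences. The same two steps handle the ordinary $t$-test and, under a corrected growth condition on the dimension, heteroscedastic models.

\medskip\noindent
\emph{Key words:} Conditional independence, high-dimensional inference, square-root Lasso, Lindeberg's method.
\end{abstract}

\section{Introduction}
\citet{SB23} call a conditional independence test \emph{double-estimation-friendly} (DEF) if it is valid whenever either of two regression models is correct. Their main result, Theorem~5 of that paper, establishes this property for a regularised partial correlation in high dimensions. It is restated as Theorem~\ref{thm:main} below. The purpose of this article is to give it a simpler proof, which is contained entirely in Section~\ref{sec:proof_main} of the appendix.

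\medskip\noindent
\textbf{Gaussian errors and the correlation of residuals.}
The Gaussian case suggests how to proceed. Let $\mb X,\mb Y\in\R^n$ and $\mb Z\in\R^{n\times p}$ satisfy $\mb X\ci\mb Y\mid\mb Z$ and $\mb Y=\mb Z\beta^Y+\eps$. Let $\mb U$ be the unit vector in the direction of the residuals from regressing $\mb X$ on $\mb Z$. Up to division by an estimate of the noise level, the test statistic is
\begin{equation}\label{eq:intro}
\mb U^T(\mb Y-\mb Z\hat\beta^Y)=\mb U^T\eps+\mb U^T\mb Z(\beta^Y-\hat\beta^Y).
\end{equation}
The second term must be small, since otherwise a step in the direction $\pm(\beta^Y-\hat\beta^Y)$ would improve the penalised regression of $\mb X$. If $\eps\mid\mb Z\sim\mathcal N_n(\mb 0,\sigma^2\mb I)$, the first term is exactly $\mathcal N(0,\sigma^2)$. The distribution of $\mb U$ plays no role, because $\sum_kU_k^2=1$.

\medskip
The identity $\sum_k U_k^2=1$ is equally effective for non-Gaussian errors. Imagine replacing the errors by Gaussian ones, one at a time. The vector $\mb U$ is determined by $(\mb X,\mb Z)$, so it can be regarded as known before any error is revealed. At each replacement, the first- and second-order changes in the \emph{unconditional} characteristic function therefore vanish. After $n$ replacements we arrive at the exact Gaussian case, and it remains only to add up the Taylor remainders.

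\subsection{Relation to conditional central limit theorems}
The proof of \citet{SB23} first shows that the conditional law of $\mb U^T\eps$ given the residuals converges, and then integrates (their Lemma~8). Lyapunov's condition holds only in probability, so they pass to subsequences, apply the Borel--Cantelli lemma and introduce regular conditional probabilities. They then invoke the Lindeberg--Feller theorem at almost every sample point. The same route through subsequences and conditional laws is taken in later work on conditional independence testing; see \citet[Theorem~8 of the arXiv version]{Niu24} and \citet[Lemma~6]{AiNiu26}.

One can shorten this on the page by quoting a stronger result. Possibilities include the conditional Lindeberg theorem of \citet{Bul17}, a martingale central limit theorem, or a Berry--Esseen inequality, as used for a related statistic by \citet{Jan20}. The work is then done inside the quoted theorem. Our argument dispenses with both the quoted theorem and the intermediate conditional statement. Its only limit theorems are L\'evy's continuity theorem, bounded convergence and Slutsky's lemma.

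\subsection{Other related work}
The individual devices we use are classical, and the contribution is the shorter route through them. The replacement method is due to \citet{Lin22}. Its use with conditional moments in place of independence goes back to \citet{Levy35}; see also \citet{Bil61}.

The decomposition \eqref{eq:intro} is the one used by \citet{SB23}, and originates with the debiased Lasso \citep{ZZ14}. The bound on its second term is also known: \citet{vdGS16} and \citet{SB23} derive it from the Karush--Kuhn--Tucker conditions and H\"older's inequality, whereas we read it off the objective function. The statistic itself was studied by \citet{Ren15} when both regressions are sparse, and by \citet{SB18} when only one is sparse and its errors are Gaussian. For the heteroscedastic extension we borrow the convexity argument of \citet{BCW11} and the truncation method of \citet{FN71}.

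\subsection{Organisation of the paper}
Section~\ref{sec:low} introduces the basic assumptions in the setting of the $t$-test. Section~\ref{sec:lin} states the main theorem and the two inequalities behind it. Confidence intervals and heteroscedastic models follow in Sections~\ref{sec:conf} and~\ref{sec:het}, and Section~\ref{sec:disc} discusses the scope of the argument. Proofs are in the appendix, beginning with that of the main theorem.

\section{Low dimensions}\label{sec:low}
Throughout, $p$ and the distribution of the data may vary with $n$. For a vector $\mb R\in\R^n$ of residuals, we write
\[
\mb U:=\mb R/\|\mb R\|_2\quad\text{if }\mb R\neq\mb 0,\qquad \mb U:=\mb 0\quad\text{otherwise}.
\]
In this section $\mb R=(\mb I-\mb P)\mb X$, where $\mb P$ projects orthogonally onto the column space of $\mb Z$. The assumptions and their labels are those of \citet{SB23}.
\begin{itemize}
\item[(Y1)] $\mb Y=\mb Z\beta^Y+\eps$, where $\varepsilon_1,\ldots,\varepsilon_n$ are independent given $\mb Z$ and, for constants $\sigma,\delta,M>0$,
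\[
\E(\varepsilon_k\mid\mb Z)=0,\qquad \E(\varepsilon_k^2\mid\mb Z)=\sigma^2,\qquad \E(|\varepsilon_k|^{2+\delta}\mid\mb Z)\leq M.
\]
\item[(Y2)] $\pr(\mb R=\mb 0)\to0$, and $\sum_k|U_k|^{2+\delta'}\inprob0$ for some $\delta'>0$.
\end{itemize}
We do not require $\delta'=\delta$. Here and later, (X$j$) denotes (Y$j$) with the roles of $\mb X$ and $\mb Y$ exchanged.

The $t$-statistic for $\mb X$ in the least squares regression of $\mb Y$ on $(\mb X,\mb Z)$ is
\begin{equation}\label{eq:ols}
T_{\OLS}=\sqrt{n-p-1}\,\frac{\hat\rho}{\sqrt{1-\hat\rho^2}},\qquad
\hat\rho:=\frac{\mb X^T(\mb I-\mb P)\mb Y}{\|(\mb I-\mb P)\mb X\|_2\|(\mb I-\mb P)\mb Y\|_2}.
\end{equation}
Indeed, including $\mb X$ enlarges the column space by the unit vector $\mb U$, so the statistic is $\mb U^T\mb Y/\tilde\sigma$ with $(n-p-1)\tilde\sigma^2=\|(\mb I-\mb P)\mb Y\|_2^2-(\mb U^T\mb Y)^2$. All statistics in this paper are set to zero when a denominator vanishes.

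\begin{thm}[\citealp{SB23}, Theorem 1]\label{thm:ols}
Let $\mb X\ci\mb Y\mid\mb Z$ and $p/n\to0$. Then $T_{\OLS}\indist\mathcal N(0,1)$ under (Y1)--(Y2), and likewise under (X1)--(X2).
\end{thm}

Least squares residuals are orthogonal to $\mb Z$, so the second term of \eqref{eq:intro} is absent here. In high dimensions the orthogonality is only approximate.

\section{High dimensions}
\subsection{Linear models}\label{sec:lin}
Fix $A>1$, and put $\lambda:=A\sqrt{2\log(p)/n}$ and $\kappa:=\sqrt n\lambda$. The square-root Lasso \citep{BCW11} of a response $\mb y$ on a design $\mb W$ is a minimiser of
\begin{equation}\label{eq:obj}
b\mapsto\|\mb y-\mb Wb\|_2+\kappa\|b\|_1.
\end{equation}
As usual, it is taken to be a measurable function of $(\mb y,\mb W)$. Let $\hat\beta^X$ and $\hat\beta^Y$ be obtained in this way from $\mb X$ and $\mb Y$ with design $\mb Z$, and define
\[
T_{\DEF}:=T_{\DEF}(\mb Y,\mb X):=\sqrt n\,\frac{(\mb X-\mb Z\hat\beta^X)^T(\mb Y-\mb Z\hat\beta^Y)}{\|\mb X-\mb Z\hat\beta^X\|_2\|\mb Y-\mb Z\hat\beta^Y\|_2}.
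\]
Condition (Y2) now refers to $\mb R=\mb X-\mb Z\hat\beta^X$. With $s_Y$ the number of non-zero entries of $\beta^Y$, the remaining conditions are:
\begin{itemize}
\item[(Y3)] $s_Y\log(p)/\sqrt n\to0$;
\item[(Y4)] $\|\hat\beta^Y-\beta^Y\|_1=O_{\pr}(s_Y\sqrt{\log(p)/n})$;
\item[(Y5)] $\|\mb Y-\mb Z\hat\beta^Y\|_2^2/n\inprob\sigma^2$.
\end{itemize}

\begin{thm}[\citealp{SB23}, Theorem 5]\label{thm:main}
Let $\mb X\ci\mb Y\mid\mb Z$. Then $T_{\DEF}\indist\mathcal N(0,1)$ under (Y1)--(Y5), and likewise under (X1)--(X5).
\end{thm}

The proof rests on two finite-sample inequalities, one for each term of \eqref{eq:intro}. The first is deterministic:
\begin{equation}\label{eq:bias}
|\mb U^T\mb Zh|\leq\kappa\|h\|_1\qquad\text{for all }h\in\R^p.
\end{equation}
The second holds under (Y1) and the null hypothesis. With $\gamma:=\min(\delta,1)$ and $K:=1+M+\sigma^{2+\gamma}$,
\begin{equation}\label{eq:cf}
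\Bigl|\E e^{\ii t\mb U^T\eps}-\E e^{-t^2\sigma^2\|\mb U\|_2^2/2}\Bigr|\leq K|t|^{2+\gamma}\,\E\|\mb U\|_\infty^\gamma\qquad\text{for all }t\in\R.
\end{equation}

The argument gives somewhat more than the theorem. Let $\mathcal F_k$ be the $\sigma$-field generated by $\mb X,\mb Z,\varepsilon_1,\ldots,\varepsilon_{k-1}$. The null hypothesis and the conditions on the errors in (Y1) enter only through
\begin{equation}\label{eq:mom}
\E(\varepsilon_k\mid\mathcal F_k)=0,\qquad\E(\varepsilon_k^2\mid\mathcal F_k)=\sigma^2,\qquad\E(|\varepsilon_k|^{2+\delta}\mid\mathcal F_k)\leq M.
\end{equation}
Thus $T_{\DEF}\indist\mathcal N(0,1)$ whenever $\eps=\mb Y-\mb Z\beta^Y$ satisfies \eqref{eq:mom} and (Y2)--(Y5) hold, even if the errors are dependent.

\subsection{Confidence intervals via inverting tests}\label{sec:conf}
Suppose that $\mb Y=\mb X\theta+f(\mb Z,\eps)$ for a measurable $f$, with $\eps\ci\mb X\mid\mb Z$. The pair $(\mb Y-\mb X\theta,\mb X)$ then obeys the null hypothesis. If it also meets the other conditions of Theorem~\ref{thm:main}, the set
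\[
\{t\in\R:|T_{\DEF}(\mb Y-\mb Xt,\mb X)|\leq\Phi^{-1}(1-\alpha/2)\}
\]
contains $\theta$ with probability tending to $1-\alpha$. Here $\Phi$ is the standard normal distribution function. This recovers the coverage guarantee of \citet[Corollary~6]{SB23}.

\subsection{Heteroscedastic linear models}\label{sec:het}
\citet{SB23} also propose a two-stage statistic for known diagonal weight matrices $\mb D^Y$ and $\mb D^X$, which may depend on $\mb Z$. Let $\mb Z^Y$ and $\mb Z^X$ be $\mb D^Y\mb Z$ and $\mb D^X\mb Z$ with standardised columns, which we take to mean $\ell_2$-norm $\sqrt n$. Put $\mb W:=(\mb Z^Y,\mb Z^X)\in\R^{n\times2p}$. The $Y$-model becomes
\begin{equation}\label{eq:het}
\mb D^Y\mb Y=\mb Z^Y\beta^Y+\eps.
\end{equation}
First let $\hat\beta^Y$ be the square-root Lasso of $\mb D^Y\mb Y$ on $\mb Z^Y$. Then regress its residuals on $\mb W$, again using \eqref{eq:obj}, to obtain coefficients $\tilde\eta\in\R^{2p}$ and residuals $\mb R^Y$. Construct $\mb R^X$ in the same way from $\mb D^X\mb X$ and $\mb Z^X$, and set
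\[
T_{\WDEF}:=\sqrt n\,\frac{(\mb R^X)^T\mb R^Y}{\|\mb R^X\|_2\|\mb R^Y\|_2}.
\]

\begin{thm}\label{thm:het}
Assume (Y1) for the model \eqref{eq:het}, (Y2) for $\mb R=\mb R^X$, (Y3) and (Y4). Assume further that $p\to\infty$, that $p\leq n^{c\delta/2}$ for some $c\in(0,1)$, and that
\begin{equation}\label{eq:design}
\max_{j\leq2p}\frac1n\sum_{k=1}^n|W_{kj}|^{2+\delta}\leq M
\end{equation}
with probability tending to one. Then for some constant $C$,
\begin{equation}\label{eq:l1}
\pr\bigl(\|\tilde\eta\|_1\leq C\|\hat\beta^Y-\beta^Y\|_1\bigr)\to1.
\end{equation}
If also $\mb X\ci\mb Y\mid\mb Z$, then $T_{\WDEF}\indist\mathcal N(0,1)$.
\end{thm}

This is a version of \citet[Theorem~7]{SB23}. Our proof needs neither (Y5) nor the two results imported there, namely Lemma~2 of \citet{BCW11} and Lemma~3.1 of \citet{vdG16}. On the other hand, our growth condition is stricter than their $p\leq n^{c\delta}$. Both $p\to\infty$ and the exponent $c\delta/2$ come from the setting of the first of those lemmas (see Condition~R of \citealp{BCW11}). The next example shows that \eqref{eq:l1} can fail with the larger exponent. Theorem~\ref{thm:main} is not affected by this issue.

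\begin{ex}
Take $\delta=1$, $p=\lfloor n^{3/4}\rfloor$ and $\beta^Y=0$. Let the errors be i.i.d.\ Student $t$ variables with $7/2$ degrees of freedom, scaled to have unit variance. For large $n$, let $m$ be the largest multiple of $4$ not exceeding $n-2p$. Let $\mb g$ and $\mb X$ vanish outside the last $m$ coordinates, where they repeat the patterns $(1,-1,1,-1)$ and $(1,1,-1,-1)$ respectively. The $j$th column of $\mb Z$ is $\mb e_{2j-1}-\mb e_{2j}+\mb g$, where the $\mb e_k$ are the standard basis vectors. Finally, $\mb D^Y=\mb I$, while $D^X_{kk}$ is $n^{1/3}$ for $k\leq2p$ and $1$ otherwise. All columns of $\mb W$ are centred, their scaling factors tend to one, and \eqref{eq:design} holds for large enough $M$.

Zero is the unique minimiser of \eqref{eq:obj} if $\|\mb W^T\mb y\|_\infty<\kappa\|\mb y\|_2$, because $\|\mb y-\mb Wb\|_2\geq\|\mb y\|_2-\mb y^T\mb Wb/\|\mb y\|_2$. By \eqref{eq:bias}, it is not a minimiser if $\|\mb W^T\mb y\|_\infty>\kappa\|\mb y\|_2$. As $\mb D^X\mb X=\mb X$ and $\mb W^T\mb X=\mb 0$, we get $\mb R^X=\mb X$, which gives (Y2). Next, $\kappa\|\eps\|_2$ is of exact order $\sqrt{n\log n}$ in probability, whereas
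\[
\|\mb Z^T\eps\|_\infty\leq\sqrt2\|\eps\|_2+|\mb g^T\eps|=O_{\pr}(\sqrt n).
\]
Hence $\hat\beta^Y=0=\beta^Y$ with probability tending to one, and (Y3)--(Y5) hold.

However, each of the $p$ independent differences $\varepsilon_{2j-1}-\varepsilon_{2j}$ exceeds $n^{1/5}$ with probability at least a constant times $n^{-7/10}$, and $pn^{-7/10}\to\infty$. With probability tending to one, therefore,
\[
\|\mb W^T\eps\|_\infty\geq\tfrac12n^{1/3+1/5}>\kappa\|\eps\|_2
\]
and $\tilde\eta\neq0$. The probability in \eqref{eq:l1} thus tends to zero for every $C$, although $p\leq n^{3\delta/4}$.
\end{ex}

\section{Discussion}\label{sec:disc}
The DEF property of $T_{\DEF}$ comes from two facts about the regression that may be misspecified. Its residuals minimise a penalised norm, which gives \eqref{eq:bias}. They are also computed without the errors of the correct model, which gives \eqref{eq:cf}.

Some normal approximation is unavoidable. When $\mb Z=\mb 0$ and $\mb X$ is deterministic, Theorem~\ref{thm:main} amounts to Lyapunov's theorem for weighted sums of variables with equal variance. Our treatment of the leading term is the classical computation for that special case, and the randomness of the weights adds only an expectation sign.

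We have not treated generalised linear models. In the high-dimensional statistic that \citet{SB23} propose for them, the weights are estimated from $\mb Y$. The vector $\mb U$ then depends on the errors, and our proof of \eqref{eq:cf} does not apply. It would be interesting to know how much of this dependence the replacement argument can tolerate.

\appendix
\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}
The statistic and the null hypothesis are symmetric in $\mb X$ and $\mb Y$, so assume (Y1)--(Y5). With $\hat\sigma:=\|\mb Y-\mb Z\hat\beta^Y\|_2/\sqrt n$, we have
\begin{equation}\label{eq:dec}
\hat\sigma T_{\DEF}=\mb U^T\eps+\mb U^T\mb Z(\beta^Y-\hat\beta^Y),
\end{equation}
both sides being zero if either residual vector vanishes.

\medskip\noindent
\emph{Step 1: perturbation.} For $h\in\R^p$ and $\tau\in\R$, the objective \eqref{eq:obj} is no larger at $\hat\beta^X$ than at $\hat\beta^X+\tau h$. By the triangle inequality for the penalty,
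\[
\|\mb R\|_2-\|\mb R-\tau\mb Zh\|_2\leq|\tau|\kappa\|h\|_1.
\]
If $\mb R\neq\mb 0$, the left side is $\tau\mb U^T\mb Zh+o(\tau)$. Letting $\tau\to0$ from either side gives \eqref{eq:bias}, which is trivial if $\mb R=\mb 0$. By (Y4) and (Y3), the last term of \eqref{eq:dec} is therefore $O_{\pr}(s_Y\log(p)/\sqrt n)=o_{\pr}(1)$.

\medskip\noindent
\emph{Step 2: telescoping.} By (Y1) and the null hypothesis, $\mb X,\varepsilon_1,\ldots,\varepsilon_n$ are independent given $\mb Z$, so \eqref{eq:mom} holds. Fix $t\in\R$ and put $x_k:=tU_k\varepsilon_k$ and $y_k:=tU_k\sigma$. Changing one factor at a time,
\[
\prod_{k=1}^ne^{\ii x_k}-\prod_{k=1}^ne^{-y_k^2/2}=\sum_{k=1}^nG_k\bigl(e^{\ii x_k}-e^{-y_k^2/2}\bigr),\qquad
G_k:=\prod_{j<k}e^{\ii x_j}\prod_{j>k}e^{-y_j^2/2}.
\]
For real $x$, the second-order Taylor remainders of $e^{\ii x}$ and $e^{-x^2/2}$ have modulus at most $\min(x^2,|x|^3)\leq|x|^{2+\gamma}$. Hence
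\[
e^{\ii x_k}-e^{-y_k^2/2}=\ii tU_k\varepsilon_k-\tfrac12t^2U_k^2(\varepsilon_k^2-\sigma^2)+r_k,\qquad|r_k|\leq|x_k|^{2+\gamma}+|y_k|^{2+\gamma}.
\]
Both $G_k$ and $U_k$ are $\mathcal F_k$-measurable and have modulus at most one. By \eqref{eq:mom}, the first two terms on the right therefore have mean zero after multiplication by $G_k$. Since $|\varepsilon_k|^{2+\gamma}\leq1+|\varepsilon_k|^{2+\delta}$, it follows that
\[
\Bigl|\E e^{\ii t\mb U^T\eps}-\E e^{-t^2\sigma^2\|\mb U\|_2^2/2}\Bigr|\leq\sum_{k=1}^n\E|r_k|\leq K|t|^{2+\gamma}\,\E\sum_{k=1}^n|U_k|^{2+\gamma}.
\]
As $\sum_kU_k^2\leq1$, this proves \eqref{eq:cf}. By (Y2), $\pr(\|\mb U\|_2=1)\to1$ and $\|\mb U\|_\infty\inprob0$, so $\E\|\mb U\|_\infty^\gamma\to0$ by bounded convergence. Thus $\E e^{\ii t\mb U^T\eps}\to e^{-t^2\sigma^2/2}$ for every $t$, and L\'evy's continuity theorem gives $\mb U^T\eps\indist\mathcal N(0,\sigma^2)$.

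\medskip
Finally, $\hat\sigma\inprob\sigma>0$ by (Y5), and Slutsky's lemma applied to \eqref{eq:dec} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:ols}}
By the symmetry of \eqref{eq:ols} we may assume (Y1) and (Y2). Step~2 above applies to any $\mb R$ that is a function of $(\mb X,\mb Z)$ and satisfies (Y2). Hence $\mb U^T\mb Y=\mb U^T\eps\indist\mathcal N(0,\sigma^2)$.

For the denominator, split each $\varepsilon_k^2$ according to whether $|\varepsilon_k|\leq b$. Given $\mb Z$, the truncated parts are independent with variances at most $b^2\sigma^2$, and the remaining parts have means at most $Mb^{-\delta}$. Taking $b=n^{1/4}$ gives
\begin{equation}\label{eq:lln}
\E\bigl|\|\eps\|_2^2/n-\sigma^2\bigr|\leq b\sigma/\sqrt n+2Mb^{-\delta}\to0.
\end{equation}
Also $\E\|\mb P\eps\|_2^2=\sigma^2\E\operatorname{tr}(\mb P)\leq\sigma^2p=o(n)$. Thus $\|(\mb I-\mb P)\mb Y\|_2^2/n=(\|\eps\|_2^2-\|\mb P\eps\|_2^2)/n\inprob\sigma^2$, and so $\sqrt n\hat\rho\indist\mathcal N(0,1)$. In particular $\hat\rho\inprob0$, and the result follows from \eqref{eq:ols}. \qed

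\subsection{Proof of Theorem~\ref{thm:het}}
Fix $B\in(1,A)$ and $a\in(B/A,1)$. We claim that, with probability tending to one,
\begin{equation}\label{eq:score}
\eps\neq\mb 0\qquad\text{and}\qquad\|\mb W^T\eps\|_\infty\leq a\kappa\|\eps\|_2.
\end{equation}
Put $x:=B\sqrt{2\log p}$ and choose $\tau>0$ with $B^2(2-e^\tau)>1$. Work conditionally on $\mb Z$, on the event \eqref{eq:design}. Let $\mb w$ be a column of $\mb W$ or its negative, and set
\[
\xi_k:=w_k\varepsilon_k/(\sigma\sqrt n),\qquad\bar\xi_k:=\min(\xi_k,\tau/x).
\]
The $\bar\xi_k$ are independent with non-positive means, and their second moments sum to at most one. Since $e^z\leq1+z+e^\tau z^2/2$ for $z\leq\tau$, we get $\E\{\exp(x\sum_k\bar\xi_k)\mid\mb Z\}\leq\exp(e^\tau x^2/2)$. Markov's inequality then yields
\begin{align*}
\pr\Bigl(\sum_k\xi_k>x\Bigm|\mb Z\Bigr)&\leq\exp(-x^2+e^\tau x^2/2)+\sum_k\pr(\xi_k>\tau/x\mid\mb Z)\\
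&\leq p^{-B^2(2-e^\tau)}+M^2\{x/(\sigma\tau)\}^{2+\delta}n^{-\delta/2}=o(1/p).
\end{align*}
A union bound over the $4p$ choices of $\mb w$ gives $\|\mb W^T\eps\|_\infty\leq(B/A)\kappa\sigma\sqrt n$ with probability tending to one. Together with \eqref{eq:lln}, this proves \eqref{eq:score}.

Let $\vartheta:=(\beta^Y-\hat\beta^Y,0)\in\R^{2p}$ and $h:=\vartheta-\tilde\eta$. The response in the second stage is $\eps+\mb W\vartheta$, so $\mb R^Y=\eps+\mb Wh$. On the event \eqref{eq:score},
\begin{equation}\label{eq:chain}
\|\eps\|_2-a\kappa\|h\|_1\leq\frac{\eps^T\mb R^Y}{\|\eps\|_2}\leq\|\mb R^Y\|_2\leq\|\eps\|_2+\kappa(\|\vartheta\|_1-\|\tilde\eta\|_1),
\end{equation}
where the last inequality compares the objective at $\tilde\eta$ and at $\vartheta$. The two ends give $\|\tilde\eta\|_1\leq\|\vartheta\|_1+a(\|\vartheta\|_1+\|\tilde\eta\|_1)$. This is \eqref{eq:l1} with $C=(1+a)/(1-a)$.

By (Y3) and (Y4) we now have $\kappa\|h\|_1\inprob0$. The chain \eqref{eq:chain} also shows that $\|\mb R^Y\|_2$ is within $\kappa\|h\|_1$ of $\|\eps\|_2$, so $\hat\sigma:=\|\mb R^Y\|_2/\sqrt n\inprob\sigma$. With $\mb U$ formed from $\mb R^X$,
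\[
\hat\sigma T_{\WDEF}=\mb U^T\eps+\mb U^T\mb Wh.
\]
As $\mb R^X$ is a square-root Lasso residual for the design $\mb W$, Step~1 of Section~\ref{sec:proof_main} gives $|\mb U^T\mb Wh|\leq\kappa\|h\|_1$. As it is a function of $(\mb X,\mb Z)$, Step~2 gives $\mb U^T\eps\indist\mathcal N(0,\sigma^2)$ under the null hypothesis. Slutsky's lemma finishes the proof. \qed

\begin{thebibliography}{99}
\bibitem[Ai and Niu(2026)]{AiNiu26}
Ai, J. and Niu, Z. (2026). Conditional independence testing through marginal permutation. arXiv:2611.03255.

\bibitem[Belloni et al.(2011)]{BCW11}
Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika} \textbf{98} 791--806.

\bibitem[Billingsley(1961)]{Bil61}
Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} \textbf{12} 788--792.

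\bibitem[Bulinski(2017)]{Bul17}
Bulinski, A. V. (2017). Conditional central limit theorem. \emph{Theory Probab. Appl.} \textbf{61} 613--631.

\bibitem[Fuk and Nagaev(1971)]{FN71}
Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} \textbf{16} 643--660.

\bibitem[Jankov\'a et al.(2020)]{Jan20}
Jankov\'a, J., Shah, R. D., B\"uhlmann, P. and Samworth, R. J. (2020). Goodness-of-fit testing in high dimensional generalized linear models. \emph{J. R. Stat. Soc. Ser. B} \textbf{82} 773--795.

\bibitem[L\'evy(1935)]{Levy35}
L\'evy, P. (1935). Propri\'et\'es asymptotiques des sommes de variables al\'eatoires encha\^in\'ees. \emph{Bull. Sci. Math.} \textbf{59} 84--96, 109--128.

\bibitem[Lindeberg(1922)]{Lin22}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15} 211--225.

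\bibitem[Niu et al.(2024)]{Niu24}
Niu, Z., Chakraborty, A., Dukes, O. and Katsevich, E. (2024). Reconciling model-X and doubly robust approaches to conditional independence testing. \emph{Ann. Statist.} \textbf{52} 895--921. arXiv:2211.14698.

\bibitem[Ren et al.(2015)]{Ren15}
Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} \textbf{43} 991--1026.

\bibitem[Shah and B\"uhlmann(2018)]{SB18}
Shah, R. D. and B\"uhlmann, P. (2018). Goodness-of-fit tests for high dimensional linear models. \emph{J. R. Stat. Soc. Ser. B} \textbf{80} 113--135.

\bibitem[Shah and B\"uhlmann(2023)]{SB23}
Shah, R. D. and B\"uhlmann, P. (2023). Double-estimation-friendly inference for high-dimensional misspecified models. \emph{Statist. Sci.} \textbf{38} 68--91. Statements and numbering are cited from arXiv:1909.10828.

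\bibitem[van de Geer(2016)]{vdG16}
van de Geer, S. (2016). \emph{Estimation and Testing Under Sparsity}. Springer.

\bibitem[van de Geer and Stucky(2016)]{vdGS16}
van de Geer, S. and Stucky, B. (2016). $\chi^2$-confidence sets in high-dimensional regression. In \emph{Statistical Analysis for High-Dimensional Data}. Springer. arXiv:1502.07131.

\bibitem[Zhang and Zhang(2014)]{ZZ14}
Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. Ser. B} \textbf{76} 217--242.
\end{thebibliography}

\end{document}
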